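\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\Z{{\mathbb Z}}
\def\C{{\mathbb C}}
\def\N{{\mathbb N}}
\def\E{{\mathcal E}}
\def\0{{\mathbf 0}}
\def\x{{\mathbf x}}
\def\y{{\mathbf y}}
\def\z{{\mathbf z}}
\def\m{{\mathbf m}}
\def\s{{\mathbf s}}
\def\t{{\mathbf t}}
\def\us{\underline{\mathbf s}}
\def\ut{\underline{\mathbf t}}
\def\Res{{\rm Res}}
\def\Hom{{\rm Hom}}
\def\<{\langle}
\def\>{\rangle}
\def\pf{\noindent{\bf Proof. }}
\def\qed{\hfill$\Box$\medskip}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{de}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\bf On the vertex algebra generated by local\\[4pt]
multi-variable vertex operators}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
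A short proof is given of H. Li's theorem that mutually local
$n$-variable vertex operators on a vector space $W$ generate a
$G_n$-vertex algebra having $W$ as a module. The algebra is exhibited as
the span of certain Taylor coefficients, and its multiplication is
computed by one explicit formula. Locality, closedness and the Jacobi
identity are all obtained from this computation.
\end{abstract}

\section{Introduction}

Vertex algebras ([B1], [FLM]) are commonly constructed from vertex
operators which are already given on some vector space $W$. The basis for
this is the theorem of [Li1] that mutually local vertex operators generate
a vertex algebra acting on $W$. In [Li2], motivated by [B2], Li defined
$G_n$-vertex algebras, whose vertex operators depend on $n$ variables and
whose Jacobi identity involves $2^n$ expansions of a product. The main
result there (Theorems 4.17 and 4.18) extends the theorem of [Li1] to
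every $n$. Our purpose is to give a simpler proof of that result.

The proof in [Li2] has several stages. An analogue of Dong's lemma shows
that products preserve locality, and Zorn's lemma then provides a closed
local space. On this space one introduces translation operators and proves
that the adjoint vertex operators are translation covariant and mutually
local. The Jacobi identity is finally supplied by a theorem on equivalent
axioms, whose proof passes through skew-symmetry and weak associativity.

Commuting linear operators can be treated more directly: the algebra they
generate is spanned by words in the generators, and words multiply by
concatenation. We do the same for vertex operators. Given a word
$A=a_1\cdots a_r$, clear the poles of $a_1(\x_1)\cdots a_r(\x_r)$ along
the diagonals, and let $\Phi_A(\us)$ be the Taylor expansion of the result
under $\x_i=\x+\s_i$. We prove that
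\begin{equation}\label{eintro}
Y(\Phi_A(\us),\z)\Phi_B(\ut)
=\prod_{i,j}(\z+\s_i-\t_j)^{-k(a_i,b_j)}\,\Phi_{AB}(\z+\us,\ut),
\end{equation}
where the $k(a_i,b_j)$ are exponents of locality. The reason is that, up
to any fixed order in $\us$ and $\ut$, the scalar factor is a Laurent
polynomial in $\z$. This one observation shows that the coefficients of
the $\Phi_A$ span a space which is both local and closed. The Jacobi
identity comes from cutting a word of length three in its two possible
places. No separate Dong's lemma is needed, and Zorn's lemma, translation
operators, skew-symmetry and the equivalence of axioms are not used. The
only outside input is the elementary delta function identity
(\ref{edelta}).

Several other proofs are known for $n=1$; see [Ka] and [LL] for textbook
accounts. Matsuo and Nagatomo [MN] verify the Jacobi identity directly, by
comparing expansions for the six orderings of three operators. The proofs
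closest to ours are those of [Li3, Section 2] and [Ba, Section 3], which
treat more general one-variable operators. Both define the product by the
substitution (\ref{esub}) below (cf.\ [Li2, Corollary 4.4], [N], [BN]),
and both obtain the case (\ref{eprod}) of our formula on a space already
known to be closed. The device of carrying a polynomial relation through
(\ref{esub}) coefficient by coefficient also occurs in [Li3]. The proof in
[Ba] is the shortest one known to us. It establishes Dong's lemma by the
Leibniz rule, obtains (\ref{eprod}) by summing a series of differential
operators, and then relies on the characterization of vertex algebras by
locality and translation covariance. Here (\ref{eintro}) takes the place
of all three steps, so the argument is simpler for $n=1$ as well.

The series $\Phi_A$ are not new: such Taylor expansions, and the locality
of their coefficients, appear in [BK, Section 2.3] (cf.\ [BN]). The shape
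of (\ref{eintro}) is familiar from lattice vertex algebras [FLM], from the
bicharacter construction of [B3], and from free vertex algebras (cf.\ [R]).
Our contribution is the direct proof of (\ref{eintro}) for arbitrary local
operators, before any algebra structure is available, and the deduction of
the whole theorem from it.

The plan is as follows. Section 2 recalls the definitions and treats a
single local pair. Section 3 proves (\ref{eintro}) and then the main
theorems.

\section{Formal calculus and $G_n$-vertex algebras}

In this section we recall the notions of [Li2] which enter the statement
of the theorem, and we evaluate the $2^n$-term side of the Jacobi identity.

Vector spaces are over $\C$, and $\N=\{0,1,2,\dots\}$. Fix $n\ge1$. The
symbols $\x,\y,\z,\x_i,\y_j,\s_i,\t_j$ stand for disjoint $n$-tuples of
commuting formal variables, with $\x=(x_1,\dots,x_n)$ and so on. Tuples
are added componentwise. We put $\x^{\m}=x_1^{m_1}\cdots x_n^{m_n}$ for
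$\m\in\Z^n$, and an integer $k$ in such an exponent means $(k,\dots,k)$.
Thus $(\x-\y)^k=\prod_i(x_i-y_i)^k$. A power of a sum is expanded in
nonnegative powers of all summands but the first. For a vector space $U$,
the space $U((\x_1,\dots,\x_r))$ consists of the $U$-valued series in
which the exponents of all the variables are bounded below.

\begin{rem}\label{rsub}
{\em An element of $U((\x_1,\dots,\x_r))$ has finitely many terms of each
total degree. Hence it can be multiplied by any homogeneous scalar series,
and degree-preserving substitutions such as $\x_i=\x+\s_i$ can be made in
it term by term. As is seen on monomials, these substitutions respect
multiplication by Laurent polynomials, and substituting first
$\x_i=\x+\s_i$ and then $\x=\y+\z$ amounts to substituting
$\x_i=\y+(\z+\s_i)$.}
\end{rem}

A {\em $G_n$-vertex operator} on a vector space $W$ is an element
$a=a(\x)$ of $\E(W)=\Hom(W,W((\x)))$. Two such operators $a,b$ are
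{\em mutually local} if
\begin{equation}\label{elocal}
(\x-\y)^ka(\x)b(\y)=(\x-\y)^kb(\y)a(\x)
\end{equation}
for some $k\in\N$, and hence for all larger $k$. A subset of $\E(W)$ is
{\em local} if any two of its elements, equal or not, are mutually local.
The span of a local set is local. Denote by $F(\x,\y)$ the common value of
the two sides of (\ref{elocal}). On a vector of $W$, the left side has the
exponents of $\y$ bounded below and the right side those of $\x$. Therefore
$F\in\Hom(W,W((\x,\y)))$.

For $\alpha\in\{0,1\}^n$ put $|\alpha|=\sum_i\alpha_i$ and
$$\iota_\alpha(\x-\y)^{\m}
=\prod_{\alpha_i=0}(x_i-y_i)^{m_i}\prod_{\alpha_i=1}(-y_i+x_i)^{m_i}.$$
The iota-map of [Li2] indexed by $\alpha$ sends $(\x-\y)^{\m}a(\x)b(\y)$
to the series $(\iota_\alpha(\x-\y)^{\m-k})F(\x,\y)$, which does not
depend on $k$. With $\delta(x)=\sum_{m\in\Z}x^m$, and with products of $n$
such delta functions for tuples, we abbreviate
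\begin{align}
J(a,b)&=\sum_\alpha(-1)^{|\alpha|}\iota_\alpha
\left(\z^{-1}\delta\left(\frac{\x-\y}{\z}\right)a(\x)b(\y)\right)\nonumber\\
&=\sum_\alpha(-1)^{|\alpha|}\sum_{\m\in\Z^n}\z^{-\m-1}
\left(\iota_\alpha(\x-\y)^{\m-k}\right)F(\x,\y),\label{eJ}\\
\Delta&=\y^{-1}\delta\left(\frac{\x-\z}{\y}\right)
=\sum_{\m\in\Z^n}\y^{-\m-1}(\x-\z)^{\m}.\nonumber
\end{align}
We have
\begin{equation}\label{edelta}
\Delta=\sum_{\m\in\Z^n}\x^{-\m-1}(\y+\z)^{\m}
=\sum_\alpha(-1)^{|\alpha|}\sum_{\m\in\Z^n}
\z^{-\m-1}\iota_\alpha(\x-\y)^{\m}.
\end{equation}
For $n=1$ these are the standard identities of [FLM]: all three members
arise by applying $e^{z\partial_y}$ to
$\sum_mx^{-m-1}y^m=(x-y)^{-1}-(-y+x)^{-1}$, a series killed by
$\partial_x+\partial_y$. The general case is the product of $n$ copies of
this one.

\begin{de}
{\em ([Li2]) A {\em $G_n$-vertex algebra} consists of a vector space $V$,
a vector ${\bf 1}\in V$ and a linear map $v\mapsto Y(v)=Y(v,\x)$, subject
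to the following conditions for $u,v\in V$:

(A1) $Y(v)\in\E(V)$.

(A2) $Y({\bf 1},\x)=1_V$, and $Y(v,\x){\bf 1}$ lies in $V[[\x]]$ and has
constant term $v$.

(A3) $Y(u)$ and $Y(v)$ are mutually local.

(A4) $J(Y(u),Y(v))=\Delta\,Y(Y(u,\z)v,\y)$ (the {\em Jacobi identity}).

\noindent A {\em $V$-module} is a vector space $W$ with a linear map
$Y_W:V\to\E(W)$ whose image is local, such that $Y_W({\bf 1},\x)=1_W$ and
$J(Y_W(u),Y_W(v))=\Delta\,Y_W(Y(u,\z)v,\y)$ for $u,v\in V$.}
\end{de}

\begin{de}\label{dproduct}
{\em ([Li2]) For mutually local $a,b\in\E(W)$, the products $a_{\m}b$ and
their generating series $Y(a,\z)b=\sum_{\m\in\Z^n}(a_{\m}b)\z^{-\m-1}$ are
given by
$$(Y(a,\z)b)(\y)=\Res_{\x}J(a,b),$$
where $\Res_{\x}$ takes the coefficient of $\x^{-1}$. A local subspace of
$\E(W)$ is {\em closed} if it contains all products of any two of its
elements.}
\end{de}

The next lemma is the usual delta function argument of [FLM] and [FHL]
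(cf.\ [Li2, Proposition 4.6]). We shall apply it both on $W$ and on a
space of vertex operators on $W$.

\begin{lem}\label{lpair}
Let $a,b\in\E(W)$ satisfy (\ref{elocal}), with common value $F(\x,\y)$.
Then
\begin{align}
J(a,b)&=\Delta\,\z^{-k}F(\y+\z,\y),\label{epair}\\
(Y(a,\z)b)(\y)&=\z^{-k}F(\y+\z,\y).\label{esub}
\end{align}
In particular, $Y(a,\z)b\in\E(W)((\z))$, and the products are bilinear on
any local subspace.
\end{lem}

\pf We work on a fixed vector of $W$, so that Remark \ref{rsub} applies.
Replacing $\m$ by $\m+k$ in (\ref{eJ}) and using (\ref{edelta}), we get
$J(a,b)=\z^{-k}\Delta F(\x,\y)$. The middle member of (\ref{edelta}) shows
that $\Delta\,\x^{\m}=\Delta\,(\y+\z)^{\m}$ for all $\m\in\Z^n$, which
gives (\ref{epair}). It also shows that $\Res_{\x}\Delta=1$, which gives
(\ref{esub}). The last assertions hold because
$F(\y+\z,\y)\in\Hom(W,W((\y)))[[\z]]$ and because one $k$ serves for
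finitely many pairs. \qed

\section{The vertex algebra generated by a local set}

In this section we attach a power series of vertex operators to each word
in a local set, compute the product of two such series, and deduce the
main theorems.

Let $S$ be a local subset of $\E(W)$. For $a,b\in S$ let $k(a,b)=k(b,a)$
be the least even $k\in\N$ for which (\ref{elocal}) holds. A {\em word} is
a finite sequence $A=a_1\cdots a_r$ in $S$, with $r\ge0$, and $AB$ denotes
concatenation. Put
$$F_A(\x_1,\dots,\x_r)
=\prod_{i<j}(\x_i-\x_j)^{k(a_i,a_j)}\;a_1(\x_1)\cdots a_r(\x_r).$$
By (\ref{elocal}) and the evenness of the exponents, $F_A$ is unchanged
when two adjacent pairs $(a_i,\x_i)$ are exchanged. Thus {\em $F_A$ is
symmetric in the pairs $(a_i,\x_i)$}. Since any $a_i(\x_i)$ can be moved
to the right end, we have $F_A\in\Hom(W,W((\x_1,\dots,\x_r)))$.

\begin{de}
{\em Write $\us=(\s_1,\dots,\s_r)$ and $\x+\us=(\x+\s_1,\dots,\x+\s_r)$.
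We define $\Phi_A(\us)\in\E(W)[[\us]]$ by
$$\Phi_A(\us)(\x)=F_A(\x+\us).$$
The coefficients of the monomials in $\us$, which are elements of $\E(W)$,
are called the {\em coefficients} of $\Phi_A$. We denote by $\<S\>$ the
span of the coefficients of all the $\Phi_A$.}
\end{de}

For the shortest words we have, using (\ref{esub}) in the last case,
\begin{equation}\label{eshort}
\Phi_\emptyset=1_W,\qquad\Phi_a(\0)=a,\qquad
\Phi_{ab}(\z,\0)=\z^{k(a,b)}Y(a,\z)b.
\end{equation}

Everything else will follow from the next result.

\begin{prop}\label{pkey}
Let $A=a_1\cdots a_r$ and $B=b_1\cdots b_{r'}$ be words, let
$\ut=(\t_1,\dots,\t_{r'})$, and set
$$P(\z)=\prod_{i=1}^{r}\prod_{j=1}^{r'}(\z+\s_i-\t_j)^{k(a_i,b_j)}.$$
Then each coefficient of $\Phi_A$ is mutually local with each coefficient
of $\Phi_B$, and
\begin{equation}\label{ekey}
Y(\Phi_A(\us),\z)\Phi_B(\ut)=P(\z)^{-1}\,\Phi_{AB}(\z+\us,\ut)
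\end{equation}
in $\E(W)((\z))[[\us,\ut]]$. Here $Y$ is applied coefficientwise, and
$P(\z)^{-1}$ is expanded in nonnegative powers of $\us$ and $\ut$.
\end{prop}

\pf Take $F_A$ in the variables $\x_i$ and $F_B$ in the variables $\y_j$.
By the symmetry of $F_{AB}$, multiplication by
$\prod_{i,j}(\x_i-\y_j)^{k(a_i,b_j)}$ turns both $F_AF_B$ and $F_BF_A$
into $F_{AB}$. For $w\in W$, each of $F_AF_Bw$ and $F_BF_Aw$ has finitely
many terms of given total degree in the $\x_i$ and given total degree in
the $\y_j$. So we may substitute $\x_i=\x+\s_i$ and $\y_j=\y+\t_j$ term by
term, and we obtain
\begin{equation}\label{eP}
\begin{split}
P(\x-\y)\,\Phi_A(\us)(\x)\,\Phi_B(\ut)(\y)&=F_{AB}(\x+\us,\y+\ut)\\
&=P(\x-\y)\,\Phi_B(\ut)(\y)\,\Phi_A(\us)(\x).
\end{split}
\end{equation}

Fix $N\in\N$, and write $\equiv$ for equality up to terms of total degree
greater than $N$ in $\us,\ut$. Each coefficient of $P(\z)^{-1}$, as a
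series in $\us,\ut$, is a Laurent polynomial in $\z$. Hence there are
$l\in\N$ and a polynomial $Q(\z)\in\C[\z,\us,\ut]$ with
$$Q(\z)\equiv\z^lP(\z)^{-1}.$$
Then $Q(\z)P(\z)\equiv\z^l$, and in this congruence of polynomials we may
put $\z=\x-\y$. Multiplying (\ref{eP}) by $Q(\x-\y)$ therefore gives
\begin{equation}\label{eQ}
\begin{split}
(\x-\y)^l\,\Phi_A(\us)(\x)\,\Phi_B(\ut)(\y)
&\equiv Q(\x-\y)F_{AB}(\x+\us,\y+\ut)\\
&\equiv(\x-\y)^l\,\Phi_B(\ut)(\y)\,\Phi_A(\us)(\x).
\end{split}
\end{equation}

Let $u$ be the coefficient of a monomial $\mu$ in $\Phi_A(\us)$ and $v$
that of a monomial $\nu$ in $\Phi_B(\ut)$, where $\deg\mu\nu\le N$. Since
$\us$ and $\ut$ have no variable in common, the coefficients of $\mu\nu$
in the outer members of (\ref{eQ}) are $(\x-\y)^lu(\x)v(\y)$ and
$(\x-\y)^lv(\y)u(\x)$. So $u$ and $v$ satisfy (\ref{elocal}) with exponent
$l$. By (\ref{esub}), we find $Y(u,\z)v$ for all these pairs at once by
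putting $\x=\y+\z$ in the middle member of (\ref{eQ}) and multiplying by
$\z^{-l}$:
$$Y(\Phi_A(\us),\z)\Phi_B(\ut)\equiv\z^{-l}Q(\z)\,\Phi_{AB}(\z+\us,\ut)
\equiv P(\z)^{-1}\Phi_{AB}(\z+\us,\ut).$$
As $N$ is arbitrary, both assertions follow. \qed

We can now prove Theorems 4.17 and 4.18 of [Li2].

\begin{thm}\label{tclosed}
Let $W$ be a vector space and $V$ a closed local subspace of $\E(W)$
containing $1_W$. Then $(V,Y,1_W)$ is a $G_n$-vertex algebra, and
$Y_W(a,\x)=a(\x)$ makes $W$ a $V$-module.
\end{thm}

\pf Axiom (A1) holds by closedness and Lemma \ref{lpair}. Taking $k=0$ in
(\ref{esub}) gives $Y(1_W,\z)a=a$ and $(Y(a,\z)1_W)(\y)=a(\y+\z)$, which
proves (A2).

Take $S=V$. Let $a,b,c\in V$, and put $k=k(a,b)$, $p=k(a,c)$, $q=k(b,c)$.
Apply (\ref{ekey}) to $\Phi_a(\0)$ and $\Phi_{bc}(\y,\0)$, and then to
$\Phi_{ab}(\z,\0)$ and $\Phi_c(\0)$. By (\ref{eshort}), the results are
\begin{align}
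Y(a,\x)Y(b,\y)c&=(\x-\y)^{-k}\,\x^{-p}\,\y^{-q}\,\Phi_{abc}(\x,\y,\0),
\label{eprod}\\
Y(Y(a,\z)b,\y)c&=\z^{-k}\,(\y+\z)^{-p}\,\y^{-q}\,\Phi_{abc}(\y+\z,\y,\0).
\label{eiter}
\end{align}
Set $H(\x,\y)=(\x-\y)^kY(a,\x)Y(b,\y)$. By (\ref{eprod}),
$$H(\x,\y)c=\x^{-p}\,\y^{-q}\,\Phi_{abc}(\x,\y,\0).$$
The right side is unchanged when $(a,\x)$ and $(b,\y)$ are exchanged, by
the symmetry of $F_{abc}$. Since $k$ is even and independent of $c$, we
get
$$H(\x,\y)=(\x-\y)^kY(b,\y)Y(a,\x).$$
This is (A3). Equation (\ref{eiter}) now reads
$Y(Y(a,\z)b,\y)=\z^{-k}H(\y+\z,\y)$. Hence (\ref{epair}), applied to the
pair $Y(a),Y(b)\in\E(V)$, yields
$$J(Y(a),Y(b))=\Delta\,\z^{-k}H(\y+\z,\y)=\Delta\,Y(Y(a,\z)b,\y),$$
which is (A4).

Finally, $Y_W$ has local image and sends the vacuum vector to $1_W$. Its
Jacobi identity is $J(a,b)=\Delta\,(Y(a,\z)b)(\y)$, which is Lemma
\ref{lpair} for the pair $a,b\in\E(W)$. \qed

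\begin{thm}\label{tmain}
Let $W$ be a vector space and $S$ any local subset of $\E(W)$. Then
$\<S\>$ is the smallest closed local subspace of $\E(W)$ containing $S$
and $1_W$. It is a $G_n$-vertex algebra, and $Y_W(a,\x)=a(\x)$ makes $W$ a
module for it. If $S$ is a maximal local subspace, then $S=\<S\>$, so that
these conclusions apply to $S$ itself.
\end{thm}

\pf By Proposition \ref{pkey}, $\<S\>$ is local. It is closed, because each
coefficient on the right side of (\ref{ekey}) is a finite linear
combination of coefficients of $\Phi_{AB}$. It contains $S$ and $1_W$ by
(\ref{eshort}). So Theorem \ref{tclosed} applies to $\<S\>$, and
$S=\<S\>$ when $S$ is maximal.

For $a\in S$ and a word $B=b_1\cdots b_{r'}$, formula (\ref{ekey}) gives
$$\Phi_{aB}(\z,\ut)=\prod_j(\z-\t_j)^{k(a,b_j)}\;Y(a,\z)\Phi_B(\ut).$$
By induction on the length of words, any closed local subspace containing
$S$ and $1_W$ contains the coefficients of every $\Phi_A$, and hence
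contains $\<S\>$. \qed

\begin{rem}
{\em The condition $1_W\in V$ in Theorem \ref{tclosed} is stated in
[Li2, Definition 4.12] and left implicit in [Li2, Theorem 4.17]. It is
forced by the module axiom $Y_W({\bf 1},\x)=1_W$.}
\end{rem}

\begin{rem}
{\em The identity (\ref{edelta}) and the series $P(\z)^{-1}$ have integer
coefficients, and $Q(\z)$ can be chosen with integer coefficients. So both
theorems hold, with the same proofs, for a module $W$ over any commutative
ring.}
\end{rem}

\end{document}
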